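\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Explore}{\texttt{Explore}}
\newcommand{\Query}{\texttt{Query}}
\newcommand{\MainStatement}{Let $c\ge 1$ and $k\ge 2c+3$ be integers. In $\Ot(mn^{(c+1)/k})$ expected time one can build a distance oracle of size $\Ot(m+n^{1+1/k})$ that answers every query $u,v\in V$ in $O(\mu n^{c/k})$ worst-case time, with an estimate satisfying $d(u,v)\le \hat d(u,v)\le (2k-1-4c)\,d(u,v)$.}

\title{A simple proof of the $(2k-1-4c)$-stretch tradeoff\\ for distance oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an undirected graph with $n$ vertices, $m$ edges and non-negative real weights, and write $\mu=m/n$. For integers $c\ge1$ and $k\ge 2c+3$, Kadria and Roditty [ISAAC'25] gave a distance oracle with stretch $2k-1-4c$, space $\Ot(m+n^{1+1/k})$ and query time $O(\mu n^{c/k})$.

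We give a simpler, self-contained proof of their theorem. Our query explores a single ball, and the analysis follows the first vertex of a shortest path that lies outside this ball. The proof needs no bound on cluster sizes, no borderline vertices, no set intersection and no degree reduction. It also lowers the construction time from $\Ot(mn^{(c+2)/k})$ to $\Ot(mn^{(c+1)/k})$.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an undirected graph with non-negative real edge weights, $n=|V|$, $m=|E|$ and $\mu=m/n$. We write $d(u,v)$ for the distance between $u$ and $v$. A \emph{distance oracle} of \emph{stretch} $\alpha$ is a data structure that maps any two vertices $u,v$ to a number $\hat d(u,v)$ between $d(u,v)$ and $\alpha\, d(u,v)$.

The oracle of Thorup and Zwick~\cite{TZ05} has stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$. In sparse graphs the stretch can be lowered by keeping $G$ itself and searching part of it during the query, an approach developed by Agarwal, Godfrey and Har-Peled~\cite{AGH12}. With $\Ot(m+n^{1+1/k})$ space and $\Ot(\mu n^{1/k})$ query time, stretch $2k-2$ was obtained for unweighted graphs by Dalirrooyfard, Jin, Vassilevska Williams and Wein~\cite{DJVW22}. Chechik, Hoch and Lifshitz~\cite{CHL25} obtained stretch $2k-3$ in weighted graphs for $n$ pairs given in advance. Kadria and Roditty~\cite[Theorem~1]{KR25} then showed that each factor of $n^{1/k}$ in the query time buys a reduction of $4$ in the stretch. We reprove their theorem, with a faster construction.

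\begin{theorem}[Section~\ref{S-oracle}]\label{T-main}
\MainStatement
\end{theorem}

The parameter range is the same as in~\cite{KR25}, where it is written as $k\ge5$ and $0<c<k/2-1$. The construction time there is $\Ot(mn^{(c+2)/k})$. Table~\ref{tab} compares the bounds.\footnote{$\Ot$ hides factors polylogarithmic in $n$. Our bounds also suppress a factor at most linear in $k$, as do those of~\cite{KR25}, whose query analysis gives $\Ot(k\mu n^{c/k})$. Theorem numbers of~\cite{KR25} refer to the arXiv version.}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Construction & Space & Query & Stretch & Ref.\\
\hline\hline
$\Ot(mn^{(c+2)/k})$ & $\Ot(m+n^{1+1/k})$ & $O(\mu n^{c/k})$ & $2k-1-4c$ & \cite[Theorem~1]{KR25}\\ \hline
$\Ot(mn^{(c+1)/k})$ & $\Ot(m+n^{1+1/k})$ & $\Ot(\mu n^{c/k})$ & $2k-4c$ & \cite[Theorem~2]{KR25}\\ \hline
$\Ot(mn^{(c+1)/k})$ & $\Ot(m+n^{1+1/k})$ & $O(\mu n^{c/k})$ & $2k-1-4c$ & Theorem~\ref{T-main}\\ \hline
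\end{tabular}
\caption{Oracles for weighted graphs, for $c\ge1$ and $k\ge 2c+3$.}\label{tab}
\end{table}

\paragraph{What is simplified.}
The proof in~\cite{KR25} first reduces to graphs of maximum degree about $\mu$. It then invokes the center-selection algorithm of~\cite{TZ01} to make every cluster (inverse ball) small. Its query computes an augmented cluster around each endpoint and intersects the two. A case analysis of two \emph{borderline vertices} shows that, unless a good estimate has been found, both endpoints have a pivot of level $c+1$ within distance $d(u,v)$. The proof ends with the Thorup--Zwick argument and a table lookup.

We keep only these last two steps. Everything before them is replaced by one truncated run of Dijkstra's algorithm, and all vertex sets are plain random samples.

\paragraph{Earlier ideas and related results.}
Pivots, bunches and the level-by-level argument come from~\cite{TZ05}. Exploring a ball at query time, considering the point where a shortest path leaves it, and sampling by degree come from~\cite{AGH12}. Routing through pivots of explored vertices appears in~\cite{AG13,Aga14}. From~\cite{KR25} we take the ideas of running the Thorup--Zwick query from every explored vertex and of finishing with a table between a low and a high level. Our table is the one in their $(2k-4c)$-stretch oracle. Our contribution is to explore from the endpoint whose pivot is \emph{farther}, and to observe that the radius of its ball is then saved at every level.

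Two other oracles have smaller stretch for some parameters, but neither implies Theorem~\ref{T-main}. With the same space and essentially the same query time, the general tradeoff of~\cite{AGH12} gives stretch $4\lfloor k/(c+1)\rfloor-1$. This exceeds $2k-1-4c$ whenever $c=1$ or $k=2c+3$. Recently, Chechik, Lifshitz, Kadria and Roditty~\cite{CLKR26} obtained stretch $\frac65k+7$ with $\Ot(n^{1/k})$ query time. Their oracle takes $\Ot(mn^{1/k})$ space, and its stretch bound exceeds $2k-5$ for $k<15$.

Section~\ref{S-prelim} collects the standard tools, with proofs. Section~\ref{S-overview} explains the idea, and Section~\ref{S-oracle} proves Theorem~\ref{T-main}.

\section{Preliminaries}\label{S-prelim}

We assume that $G$ is connected and $n\ge2$.\footnote{For a disconnected graph with $m=\Omega(n)$, record the component of each vertex and join the components by bridges. No distance inside a component changes.} Space is measured in words, and a word holds a vertex or a distance. A static dictionary can be built in expected linear time, with linear space and constant worst-case lookup time~\cite{FKS84}.

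For $A\subseteq V$, let $d(u,A)=\min_{w\in A}d(u,w)$. The \emph{ball} of radius $a$ around $u$ is $\{y \mid d(u,y)<a\}$. The \emph{volume} of a vertex set is the sum of its degrees. An \emph{$s$-sample} is the set of vertices obtained in $s$ independent draws, each of which picks a uniformly random endpoint of a uniformly random edge. Thus one draw hits a set of volume $T$ with probability $T/(2m)$.

\begin{lemma}[cf.~\cite{TZ05}]\label{L-bunch}
Let $A$ be an $s$-sample and $A'$ an independent $s'$-sample, and let $B(y)=\{w\in A\mid d(y,w)<d(y,A')\}$. Then $\EE|B(y)|\le s/(s'+1)$ for every $y\in V$. All the sets $B(y)$, with the distances from $y$ to their members, can be computed in $\Ot(m+s+ms/s')$ expected time.
\end{lemma}
\begin{proof}
By symmetry, a given draw of $A$ is strictly closer to $y$ than all $s'$ draws of $A'$ with probability at most $1/(s'+1)$. This proves the first claim.

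Compute $d(\cdot,A')$ by one run of Dijkstra's algorithm. If $w\in B(y)$ and $z$ lies on a shortest path from $w$ to $y$, then $d(w,z)<d(y,A')-d(z,y)\le d(z,A')$, so $w\in B(z)$. Now run Dijkstra's algorithm from each $w\in A$, scanning a vertex $z$ only if its label is below $d(z,A')$. The run from $w$ scans exactly the vertices $y$ with $w\in B(y)$, and their labels are exact. The total time is $\Ot(m+s+\sum_y\deg(y)|B(y)|)$.
\end{proof}

\begin{lemma}[cf.~\cite{AGH12}]\label{L-ball}
Let $A$ be an $s$-sample and let $T=(4m\ln n)/s$. With probability at least $1-1/n$, for every $u\in V$ the ball of radius $d(u,A)$ around $u$ has volume at most $T$.
\end{lemma}
\begin{proof}
We may assume that $T<2m$. Order the vertices by distance from $u$, and take the shortest prefix of volume greater than $T$. If $A$ hits this prefix, then the ball lies in a shorter prefix and has volume at most $T$. The probability of a miss is at most $(1-T/(2m))^s\le n^{-2}$. Take a union bound over $u$.
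\end{proof}

The procedure $\Explore(u,a)$ runs Dijkstra's algorithm from $u$ until no unscanned vertex has a label below $a$. It therefore scans exactly the ball of radius $a$ around $u$. It returns the set $X$ of labeled vertices, which consists of $u$, the ball and the neighbors of the ball, together with their labels $D(\cdot)$. Every label $D(x)$ is the length of a walk from $u$ to $x$. Moreover, $D(x)=d(u,x)$ if $x=u$, or if the predecessor of $x$ on some shortest path from $u$ lies in the ball. If the ball has volume at most $T$, then $|X|\le T+1$ and the procedure takes $O(1+T\log n)$ time.

\section{Technical overview}\label{S-overview}

Level $i$ is a sample $A_i$ of about $n^{1-i/k}$ vertices. The \emph{pivot} of a vertex at level $i$ is its nearest vertex in $A_i$. We use the levels from $c$ to $\ell=k-c-1$, because the distances of all pairs in $A_c\times A_\ell$ fit in $\Ot(n^{1+1/k})$ space. Let $\delta=d(u,v)$, and suppose that both endpoints have a pivot of level $c$ within distance $a$.

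At each level, the Thorup--Zwick query either finds a short route or moves up one level. A move increases the distance to the current pivot by at most \emph{the distance between the two vertices being queried}. Started on $u$ and $v$ at level $c$, the query reaches a pivot of level $\ell$ within distance $a+(\ell-c)\delta$. The table joins this pivot to the level-$c$ pivot of the other endpoint. The resulting walk has length at most
\[
\delta+2\bigl((\ell-c)\delta+2a\bigr).
\]
Without the term $2a$, this would be exactly the desired bound.

Let $u$ be the endpoint with the farther pivot, and let $a$ be the distance to that pivot. We have time to explore the ball of radius $a$ around $u$. Unless this finds $v$, it labels a vertex $x$ of the shortest path with $d(x,v)\le\delta-a$. If we query $x$ and $v$ instead of $u$ and $v$, every move saves $a$. There are $\ell-c\ge2$ moves, so the savings cancel the term $2a$. We do not know which labeled vertex is $x$, so we try all of them.

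\section{A $(2k-1-4c)$-stretch oracle from a single ball}\label{S-oracle}

\noindent\textbf{Reminder of Theorem~\ref{T-main}.} \textit{\MainStatement}

\subsection{Storage.}

Let $\ell=k-c-1$, so that $\ell-c\ge2$. For $c\le i\le\ell$, let $A_i$ be an $s_i$-sample with $s_i=\lceil n^{1-i/k}\log^2 n\rceil$. The samples are independent; they need not be nested. For $y\in V$, let $p_i(y)$ be a vertex of $A_i$ nearest to $y$, and let $h_i(y)=d(y,p_i(y))$. We also set $p_0(y)=y$ and $h_0(y)=0$, and write $I=\{0\}\cup\{c,\dots,\ell\}$. For $c\le i<\ell$, the \emph{bunch} of $y$ at level $i$ is
\[
B_i(y)=\{w\in A_i\mid d(y,w)<h_{i+1}(y)\}.
\]

The oracle keeps $G$, all the values $p_i(y)$ and $h_i(y)$, and one dictionary $H$ of unordered pairs. The dictionary holds $H(y,w)=d(y,w)$ whenever
\begin{enumerate}
\item[(a)] $w\in B_i(y)$ for some $c\le i<\ell$, or
\item[(b)] $y\in A_c$ and $w\in A_\ell$.
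\end{enumerate}
We call these pairs \emph{stored}, and let $H(y,w)=\infty$ for all other pairs. Finally, let $T=(4m\ln n)/s_c=O(\mu n^{c/k}/\log n)$.

\begin{lemma}\label{L-space}
In $\Ot(mn^{(c+1)/k})$ expected time one can build the oracle so that its size is $\Ot(m+n^{1+1/k})$ and, for every $u\in V$, the ball of radius $h_c(u)$ around $u$ has volume at most $T$.
\end{lemma}
\begin{proof}
The pivots take one run of Dijkstra's algorithm per level. Since $s_i/(s_{i+1}+1)\le n^{1/k}$, Lemma~\ref{L-bunch} shows that the expected number of pairs of type~(a) is at most $kn^{1+1/k}$, and that they are found in $\Ot(mn^{1/k})$ expected time. Since $c+\ell=k-1$, there are at most $s_cs_\ell=\Ot(n^{1+1/k})$ pairs of type~(b). We find them by running Dijkstra's algorithm from every vertex of $A_\ell$, in $\Ot(ms_\ell)=\Ot(mn^{(c+1)/k})$ time. We test the volume condition by running $\Explore(u,h_c(u))$ for every $u$, stopping if the scanned volume is about to exceed $T$. This takes $\Ot(n(T+1))=\Ot(mn^{c/k})$ time.

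If a test fails, or if there are more than $3kn^{1+1/k}$ pairs of type~(a), we start again with fresh samples. By Lemma~\ref{L-ball} and Markov's inequality, an attempt succeeds with probability at least $1-1/n-1/3\ge1/6$. The expected total time is therefore at most six times that of one attempt.
\end{proof}

\subsection{Query algorithm.}

The query explores a ball around the endpoint whose level-$c$ pivot is farther; call this endpoint $u$. If the ball does not contain $v$, the query returns the length of the best walk $u\to z\to p_i(z)\to p_j(v)\to v$ in which $z$ is labeled and the two pivots form a stored pair. See Algorithm~\ref{A-query}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Query(u,v)$}\label{A-query}
\lIf{$h_c(u)<h_c(v)$}{swap $u$ and $v$}
$(X,D)\gets\Explore(u,h_c(u))$\;
\lIf{$v$ was scanned}{\Return $D(v)$}
\Return $\min\bigl\{D(z)+h_i(z)+H(p_i(z),p_j(v))+h_j(v) \bigm| z\in X,\ i,j\in I,\ \min(i,j)\le c\bigr\}$\;
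\end{algorithm}

\begin{lemma}\label{L-stretch}
The returned value satisfies $d(u,v)\le\hat d(u,v)\le(2k-1-4c)\,d(u,v)$.
\end{lemma}
\begin{proof}
Every finite candidate is the length of a walk from $u$ to $v$, which gives the lower bound. Let $\delta=d(u,v)$ and $a=h_c(u)$. After the swap, $h_c(v)\le a$. If $\delta<a$, then $v$ is scanned and the answer is exact. Assume therefore that $\delta\ge a$.

Let $x$ be the first vertex with $d(u,x)\ge a$ on a shortest path from $u$ to $v$. Either $x=u$ or its predecessor lies in the ball. Hence $x\in X$, $D(x)=d(u,x)$, and
\[
d(x,v)\le\delta-a .
\]
For $z\in\{u,x\}$ we have $D(z)+d(z,v)=\delta$. So if $\min(i,j)\le c$ and $p_i(z),p_j(v)$ form a stored pair, the triangle inequality gives
\begin{equation}\label{E-detour}
\hat d(u,v)\le\delta+2\bigl(h_i(z)+h_j(v)\bigr).
\end{equation}

Let $r_i=a+(i-c)(\delta-a)$. Let $t\in\{c,\dots,\ell\}$ be the largest level such that $h_t(y)\le r_t$ for some $y\in\{x,v\}$. Such a level exists because $h_c(v)\le a=r_c$.

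\emph{Case $t<\ell$.} Write $\{x,v\}=\{y,y'\}$. By the maximality of $t$,
\[
d(y',p_t(y))\le(\delta-a)+r_t=r_{t+1}<h_{t+1}(y').
\]
Thus $p_t(y)\in B_t(y')$, so $p_t(y)$ and $p_0(y')=y'$ form a stored pair. Applying~\eqref{E-detour} with $z=x$ and $\{i,j\}=\{t,0\}$ gives $\hat d(u,v)\le\delta+2r_t\le\delta+2r_\ell$.

\emph{Case $t=\ell$.} If $y=x$, apply~\eqref{E-detour} to the stored pair $p_\ell(x),p_c(v)$. If $y=v$, apply it to the stored pair $p_c(u),p_\ell(v)$. Since $h_c(v)\le h_c(u)=a$, either choice gives $\hat d(u,v)\le\delta+2(r_\ell+a)$.

In both cases, using $\ell-c=k-2c-1\ge2$,
\[
\hat d(u,v)\le\delta+2(r_\ell+a)=\delta+2(\ell-c)\delta-2(\ell-c-2)a\le(2k-1-4c)\,\delta. \qedhere
\]
\end{proof}

\begin{lemma}\label{L-time}
Every query runs in $O(\mu n^{c/k})$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{L-space}, the explored ball has volume at most $T$. So $\Explore$ takes $O(1+T\log n)=O(\mu n^{c/k})$ time, and $|X|\le T+1$. The last line of the query makes $O(k)$ constant-time lookups for each $z\in X$.
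\end{proof}

Lemmas~\ref{L-space}, \ref{L-stretch} and~\ref{L-time} together prove Theorem~\ref{T-main}.

\subsection{Immediate corollaries.}

Theorem~\ref{T-main} also implies~\cite[Theorem~2]{KR25}, which has the same construction time and stretch $2k-4c$. Taking $c=1$ gives the following oracle, whose construction time in~\cite{KR25} is $\Ot(mn^{3/k})$.

\begin{corollary}
For every integer $k\ge5$, an oracle with stretch $2k-5$, size $\Ot(m+n^{1+1/k})$ and query time $O(\mu n^{1/k})$ can be built in $\Ot(mn^{2/k})$ expected time.
\end{corollary}

\end{document}
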